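# Rigidity of the AdS₄/CFT₃ Quantum Spectral Curve and its equivalence with the T-system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar spectrum of ABJM theory is encoded in three ways: by the T-system of the TBA, by the Pν-system, and by gluing conditions for the OSp(4|6) Q-system. In arXiv:1701.00473 the first was reduced to the second using a pattern checked at low orders, and the second to the third using a postulate. We prove the pattern at all orders, prove the postulate for every non-integer anomalous dimension, and reverse both steps. The main result is a uniqueness theorem. If the Q-system is glued to itself across a square-root cut, by any matrix of at most exponential growth, then it solves the Pν-system. This needs no input from the TBA and includes non-integer spin. The phase $\mathcal P$ of the curve emerges as an Abel–Jacobi invariant.

## 1 Introduction

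The spectral problem of planar ABJM theory [2] was first formulated at finite size through the Thermodynamic Bethe Ansatz (TBA) [3]. As in $\mathcal N=4$ SYM [4,5], the TBA was then traded for a T-system with prescribed analyticity [6], and finally for a finite Riemann–Hilbert problem, the Quantum Spectral Curve (QSC) [7]. Bombardelli, Cavaglià, Fioravanti, Gromov and Tateo [1] gave the curve its full form. They built the OSp(4|6) Q-system and derived the gluing conditions on which the numerical solution [8] rests.

The chain from the T-system to the Pν-system to the gluing conditions was left incomplete. The first step involves an infinite sequence of discontinuity relations, which was checked for its first few members and conjectured in general. The second step assumes asymptotics free of logarithms. It also assumes that two functions, $\tau_2$ and $\tau_3$, vanish at infinity, which was postulated for non-symmetric states. Neither step was reversed in [1].

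The reverse direction has since become important. Ekhammar and Volin [9] proposed to derive such curves from symmetry and gluing alone. They classified the SU(2|2) cases and asked whether one symmetry can support different curves. Two-copy gluings of orthosymplectic Q-systems were studied for AdS₃ in [10,11], and the AdS₃×S³×T⁴ curve was obtained from its T-system in [12]. For ABJM theory, Brizio, Cavaglià, Tateo and Tripodi [13] classified gluing matrices for continuous spin in a symmetric sector. Their classification takes from the TBA the fact that a certain periodic matrix differs from the identity by a nilpotent matrix of rank one.

Here we show that this fact, and with it the whole Pν-system, follows from gluing. The method of comparing two Q-systems and imposing the square-root property comes from [5,9]. The new point is that, for orthogonal symmetry, the square-root property is an eigenvalue equation for a matrix without cuts.

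The paper is organized as follows.

In **Section 2** we fix the notation.

In **Section 3** we prove that gluing implies the Pμ-system.

In **Section 4** we factorize μ into regular spinors and identify the phase $\mathcal P$.

In **Section 5** we determine the gluing matrix of local operators, and derive the quantization of the spin and the postulate of [1].

In **Section 6** we prove that the Pμ equations and the analytic T-system are equivalent in the class of meromorphic functions.

**Appendix A** contains the algebraic identities.

## 2 Symmetries and conventions

We use the bases of [1]. Six-vectors have the product
$$V\cdot W=V^T\eta W=V_1W_4+V_4W_1-V_2W_3-V_3W_2+V_5W_6+V_6W_5 ,$$
and correspond to the matrices
$$\hat V=\begin{pmatrix}0&-V_1&-V_2&-V_5\\V_1&0&-V_6&-V_3\\V_2&V_6&0&-V_4\\V_5&V_3&V_4&0\end{pmatrix},\quad
\check V=\begin{pmatrix}0&V_4&-V_3&V_6\\-V_4&0&V_5&-V_2\\V_3&-V_5&0&V_1\\-V_6&V_2&-V_1&0\end{pmatrix},\quad
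\Gamma_V=\begin{pmatrix}0&\hat V\\ \check V&0\end{pmatrix}.$$
If $V\cdot V=2$, then $\check V=\hat V^{-1}$ and
$$\Gamma_V\Gamma_W\Gamma_V=\Gamma_{R_VW},\qquad R_VW=(V\cdot W)V-W,\qquad R_V^2=1,\quad \det R_V=-1. \tag{2.1}$$
A matrix $G\in SL(4)$ acts on spinors as $\mathbb G=\mathrm{diag}(G,G^{-T})$ and on vectors as $\hat V\mapsto G\hat VG^T$.

We write $f^{[n]}=f(u+in/2)$ and $f^\pm=f^{[\pm1]}$ on the sheet with short cuts. A tilde denotes continuation through $(-2h,2h)$. A function is *regular* if its only singularities are square-root branch points, at which it is bounded.

The vector $P$ is regular, has the single cut $[-2h,2h]$ and has at most a pole at infinity. It obeys $P\cdot P=2$ and $\widetilde P\ne P$. We set $R=R_P$. In Sections 3–5 we assume that the span $\mathcal W$ of the values of $P$ is either $\mathbb C^6$ or a hyperplane with non-null normal.

This holds for the asymptotics of Section 5 of [1]. The leading powers of the $P_A$ are distinct, except that $P_5$ and $P_6$ may both tend to non-zero constants. A linear relation must then involve both $P_5$ and $P_6$, and neither $P_3$ nor $P_4$, so its normal is not null.

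With $\mu$ antisymmetric, the **Pμ-system** is
$$\widetilde P=gP,\qquad \widetilde g=g^{[2]}=RgR,\qquad g=1+\mu\eta,\qquad(\mu\eta)^2=0. \tag{2.2}$$
Expanding $RgR$ gives the usual form $\widetilde\mu=\mu^{[2]}=\mu+P\widetilde P^T-\widetilde PP^T$. For $\nu=(\nu_a)$ and $\bar\nu=(\nu^a)$, the **Pν-system** is
$$\widehat{\widetilde P}=(1+\nu\bar\nu^T)\hat P(1+\nu\bar\nu^T)^T,\qquad \bar\nu^T\nu=0,$$
$$\widetilde\nu=e^{i\mathcal P}\nu^{[2]}=-\hat P\bar\nu,\qquad \widetilde{\bar\nu}=e^{-i\mathcal P}\bar\nu^{[2]}=-\check P\nu. \tag{2.3}$$

The **Q-system** is generated by $X=(Q_{a|i})$, which is holomorphic for $\mathrm{Im}\,u>-\frac12$ and obeys
$$X^+=\hat P\,(X^-)^{-T}\kappa,\qquad\det X=-1. \tag{2.4}$$
Here $\kappa$ is antisymmetric, with non-zero entries $\kappa_{14}=\kappa_{32}=1$ and their transposes. Iterating gives $X^{[3]}=\hat P^{[2]}\check PX^-$.

For an antisymmetric matrix $w$, define $\mathcal Qw=XwX^T$. The map $\mathcal Q$ is an isometry if $w\cdot w=-2\,\mathrm{Pf}\,w$. Appendix A.1 shows that
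$$\mathcal Q^+=R\,\mathcal Q^-K, \tag{2.5}$$
where $K$ equals $+1$ on $\kappa^{-1}$ and $-1$ on its orthogonal complement. The functions $\mathbf Q_{ij}$ of [1] are $\kappa^Tq\kappa$, where $q=(\mathcal Q^+)^{-1}P$.

## 3 The Pμ-system from gluing

Let $\mathcal Q_\uparrow$ be any isometry-valued solution of (2.5) that is holomorphic for $\mathrm{Im}\,u<\frac12$, and set $q_\uparrow=(\mathcal Q_\uparrow^+)^{-1}P$. We say that the two Q-systems are *glued* if
$$\widetilde q=q_\uparrow. \tag{3.1}$$
The gluing matrix is absorbed into the choice of $\mathcal Q_\uparrow$. Thus (3.1) covers the constant matrices of [1], the entire matrices of [13], and gluings that involve an outer automorphism.

Section 4 of [1] shows that the Pν-system implies (3.1). We prove the converse.

**Theorem 1.** *Assume (3.1), and let $\mathcal Q$ and $\mathcal Q_\uparrow$ grow at most exponentially in the strip $|\mathrm{Im}\,u|\le\frac12$. Then $P$ and*
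$$g=\mathcal Q_\uparrow^-(\mathcal Q^-)^{-1}$$
*form a regular solution of (2.2). If $\mathcal W$ is a hyperplane, one may first have to compose $\mathcal Q_\uparrow$ with the reflection in $\mathcal W$, which leaves $q_\uparrow$ unchanged.*

### 3.1 The square-root property as an eigenvalue equation

The orthogonal matrix
$$U=\mathcal Q^+K(\mathcal Q_\uparrow^-)^{-1}=Rg^{-1}$$
is holomorphic for $|\mathrm{Im}\,u|<1$. In particular, $g=U^{-1}R$ is regular.

Since $RP=P$, equation (2.5) gives $q_\uparrow=K(\mathcal Q_\uparrow^-)^{-1}P$. Also $\widetilde q=(\mathcal Q^+)^{-1}\widetilde P$. Hence (3.1) says that $\widetilde P=UP$. The branch points are of square-root type, so a second continuation gives $P=U\widetilde P$.

We now have two expressions for $\widetilde P$, namely $U^{-1}P=gP$ and $UP=Rg^{-1}P$. Equating them and using (2.1), we find
$$\widetilde P=gP,\qquad \Sigma P=\lambda P,\qquad\text{where}\quad\Sigma=g+g^{-1},\quad\lambda=P\cdot\widetilde P. \tag{3.2}$$

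From $\widetilde P=UP$ we get $\widetilde R=URU^{-1}$, so $\widetilde g=U^{-1}\widetilde R=RgR$. Equation (2.5) gives the same value for $g^{[2]}$:
$$\widetilde g=g^{[2]}=RgR. \tag{3.3}$$

The matrix $\Sigma$ is self-adjoint for $\eta$ and has $P$ as an eigenvector, so it commutes with $R$. By (3.3), $\widetilde\Sigma=\Sigma^{[2]}=\Sigma$. Therefore **$\Sigma$ is entire and $i$-periodic**.

### 3.2 The matrix Σ is scalar

Take $\mathrm{Im}\,u>0$. By periodicity, every $P(u+in)$ with $n\ge0$ is an eigenvector of $\Sigma(u)$, with eigenvalue $\lambda(u+in)$. Among seven such eigenvalues, two coincide. By analyticity, $\lambda$ has period $ir$ for some integer $r\geq1$.

Choose a basis of $\mathcal W$ in which the components of $P$ have distinct leading powers at infinity. Consider the determinant of the vectors $P(u+irn)$ with $0\le n<\dim\mathcal W$. Its leading coefficient is proportional to the Vandermonde determinant of those powers, and is non-zero. These vectors therefore span $\mathcal W$ for generic $u$. It follows that $\Sigma=\lambda$ on $\mathcal W$, and that $\lambda$ is entire and $i$-periodic.

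If $\mathcal W=\mathbb C^6$, then $\Sigma$ is scalar. If $\mathcal W$ is a hyperplane, use the reflection in $\mathcal W$ to arrange $\det g=1$. The eigenvalues of $g$ then form three reciprocal pairs, so those of $\Sigma$ have even multiplicity. The eigenvalue on the normal to $\mathcal W$ is thus also $\lambda$.

In both cases $g+g^{-1}=\lambda$. Setting $\mu\eta=(g-g^{-1})/2$, with $\mu$ antisymmetric, we obtain
$$g=\frac\lambda2+\mu\eta,\qquad(\mu\eta)^2=\frac{\lambda^2}4-1. \tag{3.4}$$

### 3.3 The value of λ

Because $\det R=-1$, equation (3.3) shows that $\mathrm{Pf}\,\mu$ changes sign both under the tilde and under $u\to u+i$. So does
$$\varrho=\sqrt{\cosh4\pi h-\cosh2\pi u},$$
which vanishes only at the branch points, to first order in the local coordinate. Hence $\mathrm{Pf}\,\mu=\varrho F$, with $F$ entire and $i$-periodic. Taking the determinant in (3.4) gives
$$(\cosh4\pi h-\cosh2\pi u)\,F^2=\pm\Big(\frac{\lambda^2}4-1\Big)^3. \tag{3.5}$$

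By the growth assumption, $F$ and $\lambda$ are Laurent polynomials in $y=e^{2\pi u}$. Suppose that $\lambda$ has a pole at $y=0$ or $y=\infty$. The right side of (3.5) then has a pole of even order there. The left side has odd order there, or vanishes identically. This is a contradiction, so $\lambda$ is constant.

Finally, $\widetilde P=P$ at $u=2h$, so $\lambda=P\cdot P=2$. Equations (3.2)–(3.4) are now exactly (2.2), which proves Theorem 1.

## 4 The functions ν and the phase $\mathcal P$

In [1], regularity was imposed on the spinors $\nu$, and the phase $\mathcal P$ was proposed to be fixed by consistency. Both can be obtained from $\mu$.

**Theorem 2.** *Let $(P,\mu)$ be a regular solution of (2.2), with $\mu$ and $X$ growing at most exponentially along the real direction. Then there are regular $\nu,\bar\nu$ and a constant $\mathcal P\in\mathbb C$ that solve (2.3), such that $g$ is the vector action of $1+\nu\bar\nu^T$. If $\mu$ and $X$ grow at most like a power, so do $\nu$ and $\bar\nu$.*

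Let $N\in sl(4)$ correspond to $\mu\eta\in so(6)$. The non-zero nilpotent Jordan types $(2,1,1)$, $(2,2)$, $(3,1)$ and $(4)$ become $(2,2,1,1)$, $(3,1,1,1)$, $(3,3)$ and $(5,1)$ on vectors. Only the first has square zero. So $N$ is nilpotent of rank one, $G=1+N$ acts on vectors as $g$, and $N_{14}=\mu_{12}$. Equation (2.2) becomes
$$\widetilde N=N^{[2]}=-\hat PN^T\check P. \tag{4.1}$$
It remains to split $N$ globally, without introducing singularities.

### 4.1 A line bundle on an elliptic curve

Take the sphere of $e^{\pi u}$ with its two short cuts, and glue the upper lip of each cut to the lower lip of the other. The result is the elliptic curve
$$E:\quad\varrho^2=\cosh4\pi h-\cosh2\pi u,$$
which also underlies the slope function of [14]. Functions on $E$ satisfy $\widetilde f=f^{[2]}$ and $f^{[4]}=f$. The shift by $i$ is an involution $\iota$ of $E$, with fixed points $u=\pm2h,\pm\infty$.

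The conditions
$$\widetilde\nu=\nu^{[2]},\qquad\nu^{[4]}=\hat P^{[2]}\check P\,\nu$$
define a holomorphic vector bundle of rank four on $E$. At $u=\pm\infty$ we use the columns of $X^-$ as a frame. By (4.1), $N$ is an endomorphism of this bundle, with poles at most at $u=\pm\infty$. Its image spans a line subbundle.

Every line bundle on a compact Riemann surface has a non-zero meromorphic section [16]. Let $\nu_0$ be such a section, with divisor $Z_0$, and define $\bar\nu_0=-\check P\nu_0^{[2]}$. By (4.1), $\bar\nu_0$ spans the image of $N^T$. Therefore
$$N=z\,\nu_0\bar\nu_0^T,\qquad \bar\nu_0^T\nu_0=0,$$
for a scalar function $z$.

We have $\bar\nu_0^{[2]}=-\check P\nu_0$. Moreover $\widetilde{\bar\nu}_0=-G^{-T}\check PG^{-1}\nu_0=-\check P\nu_0$, because $N\nu_0=0$ and $\nu_0^T\check P\nu_0=0$. So $\nu_0\bar\nu_0^T$ also obeys (4.1), and $z$ is an $\iota$-invariant meromorphic function on $E$.

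### 4.2 Removing the poles

The divisor of $N$ is
$$Z=\mathrm{div}\,z+Z_0+\iota Z_0 .$$
It is $\iota$-invariant and non-negative at finite $u$. It is even at the fixed points of $\iota$, since $z$ has even order there. We can therefore write $Z=Z_1+\iota Z_1$, with $Z_1$ non-negative at finite $u$. The divisor $Z_1-Z_0=\sum_j(\zeta_j)-\sum_j(\zeta_j')$ has degree zero.

Uniformize $E=\mathbb C^*/\mathfrak q^{\mathbb Z}$ so that the cut sphere is a fundamental annulus and crossing the real cut sends $\zeta\to\mathfrak q\zeta$. The function $\vartheta(\zeta)=\prod_{n\ge0}(1-\mathfrak q^n\zeta)(1-\mathfrak q^{n+1}/\zeta)$ obeys $\vartheta(\mathfrak q\zeta)=-\vartheta(\zeta)/\zeta$. Hence
$$\theta=\prod_j\frac{\vartheta(\zeta/\zeta_j)}{\vartheta(\zeta/\zeta'_j)}\quad\text{satisfies}\quad\theta^{[4]}=\theta,\quad\widetilde\theta=e^{i\mathcal P}\theta^{[2]},\quad e^{i\mathcal P}=\prod_j\frac{\zeta_j}{\zeta_j'}. \tag{4.2}$$
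The product $\theta\theta^{[2]}$ is single-valued on $E$ and has the same divisor as $z$. After rescaling $\theta$ by a constant, $e^{i\mathcal P}\theta\theta^{[2]}=z$. Define
$$\nu=\theta\nu_0,\qquad\bar\nu=e^{i\mathcal P}\theta^{[2]}\bar\nu_0 .$$
These functions satisfy $N=\nu\bar\nu^T$ and all of (2.3). Their divisors are $Z_1$ and $\iota Z_1$, so they are regular. In the power-like case $Z\geq0$ also at $\pm\infty$, and $(X^-)^{-1}\nu$ is bounded there. This proves Theorem 2.

Equation (4.2) identifies $e^{i\mathcal P}$, modulo $\mathfrak q^{\mathbb Z}$, with the Abel–Jacobi image of $Z_1-Z_0$. When $Z=0$, it is determined by the line bundle spanned by $N$ alone.

For later use, set $c=(X^-)^{-1}\nu$ and $\tau=(X^-)^T\bar\nu$, the latter being the $\tau_i$ of [1]. Both are $2i$-periodic, and (2.3) and (2.4) give
$$f\equiv(X^-)^{-1}GX^-=1+c\,\tau^T,\qquad\tau=-e^{i\mathcal P}\kappa\,c^{[2]},\qquad\tau^Tc=0. \tag{4.3}$$
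In particular, $f-1$ has rank one and $f+f^{-1}=2$. These are the two properties that [13] imports from the TBA.

## 5 The gluing matrix and spin quantization

We now specialize to power-like growth, as appropriate for local operators. Suppose that $X_\uparrow=G^+X$, the spinor form of $\mathcal Q_\uparrow$, is polynomially bounded in the lower half plane. Suppose also that, in the upper half plane,
$$X(u)\sim C(u)\,u^\Lambda, \tag{5.1}$$
where $C$ is a formal Laurent series in $1/u$ and $\Lambda$ is a constant matrix. We allow Jordan blocks in $\Lambda$, and hence logarithms.

With the exponents of [1], the monodromy $D=e^{2\pi i\Lambda}$ has eigenvalues $d,d',1/d',1/d$, belonging to columns $1,2,3,4$. Here
$$d=e^{2\pi i\gamma}=e^{2\pi i(\Delta+\frac12(J_1+J_2+J_3))},\qquad d'=e^{2\pi i(S+\frac12(J_1+J_2+J_3))},$$
and $\gamma$ agrees with the anomalous dimension modulo integers. We do not assume that $S$ is quantized.

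**Theorem 3.** *If $\gamma\notin\mathbb Z$, then $S+\frac12(J_1+J_2+J_3)$ is an integer, and $\tau_2,\tau_3\to0$ as $u\to\pm\infty$. Columns 2 and 3 of (5.1) contain no logarithms. Logarithms occur in columns 1 and 4 exactly when $\gamma\in\frac12+\mathbb Z$. In all other cases the gluing matrix is*
$$\mathcal L=\begin{pmatrix}\dfrac{e^{i\pi\gamma}}{\cos\pi\gamma}&0&0&\delta\\0&1&0&0\\0&0&1&0\\ \delta'&0&0&\dfrac{e^{-i\pi\gamma}}{\cos\pi\gamma}\end{pmatrix},\qquad\delta\delta'=\tan^2\pi\gamma. \tag{5.2}$$

The proof compares the two ends of the real axis, as in Section 6 of [1], but makes no assumption on $\tau$.

The periodic functions in (4.3) reach their limits at $\pm\infty$ exponentially fast. The limits
$$f_\pm=1-e^{i\mathcal P}c_\pm(\kappa c_\pm)^T$$
are symplectic, and $f_\pm-1$ has rank at most one.

Truncate $C$ at a sufficiently high order, and consider $(Cu^\Lambda)^{-1}X_\uparrow$ for $-\pi\le\arg u\le0$ and large $|u|$. This matrix is holomorphic and polynomially bounded. Since $X_\uparrow=Xf^+$, it tends to $f_+$ on the positive axis. On the negative axis it tends to $Df_-$, because $\arg u$ differs there by $2\pi$ from its value in (5.1).

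By the Phragmén–Lindelöf theorems [17], a polynomially bounded holomorphic function in a half plane, with limits along both boundary rays, is bounded and has equal limits. Therefore
$$f_+=Df_-. \tag{5.3}$$
The solution $X_\uparrow f_+^{-1}$ has the expansion (5.1) in the lower half plane, so the gluing matrix is $\mathcal L=f_+$.

Equation (5.3) implies that $D$ is symplectic and that
$$(D-1)f_-=c_+\tau_+^T-c_-\tau_-^T .$$
Thus $D-1$ has rank at most two. If $d\ne1$, then $D-1$ is invertible on the generalized eigenspace $\Pi$ of the eigenvalues $d^{\pm1}$, which has dimension at least two. So $\Pi$ is the plane of columns 1 and 4, and $D$ is the identity on the plane of columns 2 and 3. This gives $d'=1$ and excludes logarithms in those two columns.

The image of $D-1$ is $\Pi$, so $c_+$ and $c_-$ span $\Pi$. Since $\kappa$ preserves $\Pi$, we also have $\tau_\pm\in\Pi$. This is the postulate of [1].

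Both $f_\pm$ have trace 2 on $\Pi$. If $d=-1$, equation (5.3) therefore forbids $D|_\Pi=-1$, and $D$ has a Jordan block. If $d\ne\pm1$, then $D=\mathrm{diag}(d,1,1,1/d)$, and the two trace conditions are
$$\mathcal L_{11}+\mathcal L_{44}=2,\qquad d^{-1}\mathcal L_{11}+d\,\mathcal L_{44}=2 .$$
Their solution is $\mathcal L_{11}=1+i\tan\pi\gamma$ and $\mathcal L_{44}=1-i\tan\pi\gamma$. The condition $\det\mathcal L=1$ then gives $\delta\delta'=\tan^2\pi\gamma$, which completes the proof.

The matrix (5.2) has the coefficients found in [1] and used in [8]. Its poles at half-integer $\gamma$ mark the points where asymptotics without logarithms are impossible.

## 6 Equivalence with the T-system

In this section, $f^{(n)}=f(u+in/2)$ denotes a shift on the mirror sheet, where cuts are long. All functions are meromorphic there and continue meromorphically through square-root cuts.

### 6.1 The analytic T-system

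We recall the conditions of Appendix A of [1]. The functions $T_{a,s}$ are defined for $a\ge0$ and $s\ge1$ with $\min(a,s)\le2$, and the functions $T^\alpha_{a,0}$ for $\alpha\in\{I,II\}$. None of them vanishes identically, and functions outside this range are zero. Writing $T_{a,0}=T^I_{a,0}T^{II}_{a,0}$, the equations are
$$T_{a,s}^{(1)}T_{a,s}^{(-1)}=T_{a+1,s}T_{a-1,s}+T_{a,s+1}T_{a,s-1}\qquad(s\ge1), \tag{6.1}$$
$$(T^\alpha_{a,0})^{(1)}(T^\beta_{a,0})^{(-1)}=T^\alpha_{a+1,0}T^\beta_{a-1,0}+T_{a,1}\qquad(\alpha\ne\beta). \tag{6.2}$$

The boundary data are two functions $P_1,P_2$ with one short cut, and a mirror-periodic function $\mu_{12}$. For $k=1,2$, we now write $P_k$ for the continuation to the mirror sheet from the upper half plane, and $P'_k$ for the continuation from the lower one. Just above the real axis, $P_k'=\widetilde P_k$.

Let $W=P_1^{(1)}P_2^{(-1)}-P_2^{(1)}P_1^{(-1)}$, and let $W'$ be the same expression in the $P_k'$. The boundary conditions are
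$$T^\alpha_{0,0}=\mu_{12}^{(1)},\qquad T_{0,s}=\big(\mu_{12}^{(s-1)}\big)^2,\qquad T_{1,s}=\mu_{12}^{(s)}\big(P_1^{(s)}P_2'^{(-s)}-P_2^{(s)}P_1'^{(-s)}\big),$$
$$T_{2,s}=T_{s,2}=W^{(s)}W'^{(-s)}\qquad(s\ge2). \tag{6.3}$$
Finally, let $\mathcal A_n$ be the class of functions without branch points in $|\mathrm{Im}\,u|<n/2$. One requires
$$T^\alpha_{a,0}\in\mathcal A_{a+1},\qquad T_{a,1}\in\mathcal A_a. \tag{6.4}$$

**Theorem 4.** *Every solution of the Pμ equations (2.2) yields a solution of (6.1)–(6.4), which is free of poles if $P$ and $\mu$ are. Conversely, every solution of (6.1)–(6.4) arises in this way from meromorphic $P$ and $\mu$, with $P$ having a single short cut.*

### 6.2 An algebraic parametrization

We first need a way to compute the T-functions that ignores analyticity. As usual for Hirota equations [15], it rests on determinant identities.

Let $p(u)$ be any vector with $p\cdot p=2$. Let $G=1+N$ be mirror-periodic, with $N$ nilpotent of rank one and vector action $g$. Put $p'=gp$, $P_k=p_k$, $P'_k=p'_k$ and $\mu_{12}=N_{14}$. Define
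$$\mathbb U_a=\Gamma_p^{(a-1)}\Gamma_p^{(a-3)}\cdots\Gamma_p^{(1-a)}\,\big(\mathbb G^{(a-1)}\big)^{-1},$$
and let $U_a$ be its action on vectors. Then
$$\mathbb U_{a+1}=\Gamma_p^{(a)}\,\mathbb U_a^{(-1)}=\mathbb U_a^{(1)}\,\Gamma_{p'}^{(-a)}. \tag{6.5}$$

For an $8\times8$ matrix, define
$$t^I[\mathbb U]=-\mathbb U_{14}-\mathbb U_{15},\qquad t^{II}[\mathbb U]=\mathbb U_{84}+\mathbb U_{85}.$$
Let $F^1,F^2$ be the null vectors with $F^k\cdot V=V_k$, and set
$$\xi(V)=V_2F^1-V_1F^2=(0,0,V_1,V_2,0,0).$$
We abbreviate $\xi=\xi(p)$ and $\xi'=\xi(p')$. We claim that
$$T^\alpha_{a,0}=t^\alpha[\mathbb U_a],\qquad T_{a,1}=-\xi^{(a)}\cdot U_{a-1}\,\xi'^{(-a)}\quad(a\geq1), \tag{6.6}$$
together with (6.3), solve (6.1) and (6.2).

Appendix A.2 proves two identities, valid for any product $\mathbb U$ of matrices $\mathbb G$ and $\Gamma_p$ with $p\cdot p=2$:
$$t^\alpha[\Gamma_V\mathbb U]\,t^\beta[\mathbb U\Gamma_{V'}]-t^\alpha[\Gamma_V\mathbb U\Gamma_{V'}]\,t^\beta[\mathbb U]=-\xi(V)\cdot U\xi(V')\qquad(\alpha\ne\beta), \tag{6.7}$$
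$$\det_{k,l=1,2}\big(F^k\cdot UF^l\big)=t^I[\mathbb U]\,t^{II}[\mathbb U]. \tag{6.8}$$
Taking $\mathbb U=\mathbb U_{a-1}$, $V=p^{(a)}$ and $V'=p'^{(-a)}$ in (6.7) gives (6.2) for $a\geq1$.

Next let $a\ge2$. Since $R_V\xi(V)=-\xi(V)$, the four functions $T_{a\pm1,1}$ and $T_{a,1}^{(\pm1)}$ are, up to sign, the matrix elements of $U_a$ between $\xi^{(a\pm1)}$ and $\xi'^{(-a\pm1)}$. Their determinant is
$$T_{a,1}^{(1)}T_{a,1}^{(-1)}-T_{a+1,1}T_{a-1,1}=W^{(a)}W'^{(-a)}\det\big(F^k\cdot U_aF^l\big).$$
By (6.8), this is (6.1) at the node $(a,1)$.

At the lowest nodes, use $U_0=1-\mu^{(1)}\eta$ and $U_1V=(p'\cdot V)p-g^{-1}V$. These reproduce $T^\alpha_{0,0}$ and $T_{1,1}$ in (6.3), and give
$$T_{2,1}=W^{(1)}W'^{(-1)}-T_{1,2},\qquad T^I_{1,0}T^{II}_{1,0}=\mu_{12}\big(\mu_{12}+P_1P_2'-P_2P_1'\big). \tag{6.9}$$
The first relation is (6.1) at $(2,2)$. Given the first, the second is equivalent to (6.1) at $(1,1)$, by the Plücker relation for $2\times2$ determinants. The remaining equations involve only (6.3), and hold by factorization or by the same Plücker relation.

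We need one more identity. The matrices $N$ and $\hat pN^T\check p$ have zero product in either order, because $\hat p$ and $\check p$ are antisymmetric and $N$ has rank one. So $\mathbb G$ commutes with $\Gamma_p\mathbb G\Gamma_p$, which implies
$$\Gamma_{p'}\,(\Gamma_p\mathbb G\Gamma_p)^{-1}=\Gamma_p\mathbb G^{-1}=\mathbb U_1. \tag{6.10}$$

### 6.3 From the Pμ-system to the T-system

Given a solution of (2.2), take $p$ and $G$ to be $P$ and $1+N$, continued to the mirror sheet. Then $p$ has no branch points in the upper half plane, and $p'$ has none in the lower one.

Clearly $\mathbb U_0\in\mathcal A_1$. Since $\widetilde p=p'$ and $\widetilde{\mathbb G}=\Gamma_p\mathbb G\Gamma_p$, equation (6.10) says that $\widetilde{\mathbb U}_1=\mathbb U_1$. Thus $\mathbb U_1\in\mathcal A_2$.

Suppose that $\mathbb U_a\in\mathcal A_{a+1}$ with $a\geq1$. The first form in (6.5) has no branch points for $-a/2<\mathrm{Im}\,u<(a+2)/2$. The second has none in the reflected strip. Hence $\mathbb U_{a+1}\in\mathcal A_{a+2}$.

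Now (6.6) gives (6.4). The formulas are polynomial in $P$ and $\mu$, so they introduce no poles.

### 6.4 From the T-system to the Pμ-system

**First level.** Now let a solution of (6.1)–(6.4) be given. The Hirota equations imply (6.9). Continuing its first relation and using the Plücker relation gives
$$\widetilde T_{2,1}-T_{2,1}=\frac{T_{1,2}}{\mu_{12}}\big(\mu_{12}+P_1P_2'-P_2P_1'-\widetilde\mu_{12}\big).$$
By (6.4) the left side vanishes. As in [7], we conclude that
$$\widetilde\mu_{12}=\mu_{12}+P_1P'_2-P_2P'_1,\qquad T^I_{1,0}T^{II}_{1,0}=\mu_{12}\widetilde\mu_{12}. \tag{6.11}$$

Define
$$p=\Big(P_1,\ P_2,\ \frac{P_1-P_1'}{\mu_{12}},\ \frac{P_2-P_2'}{\mu_{12}},\ \frac{T^I_{1,0}}{\mu_{12}},\ \frac{T^{II}_{1,0}}{\mu_{12}}\Big),\qquad G=1+\mu_{12}\,e_1e_4^T .$$
Then $p\cdot p=2$, $p'=(P_1',P_2',p_3,p_4,p_5,p_6)$ and $t^\alpha[\mathbb U_1]=T^\alpha_{1,0}$. Equations (6.1) and (6.2) determine all other T-functions recursively from these data. The given solution is therefore represented by (6.6).

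The vector $p$ has infinitely many cuts. We will show that one periodic transformation removes all of them but one.

**The jump matrix.** Let $\mathsf H$ be the group of matrices
$$H=\begin{pmatrix}1&0&0\\ \mathbf a&1_2&0\\ e&\mathbf b^T&1\end{pmatrix},\qquad\mathbf a,\mathbf b\in\mathbb C^2,\quad e\in\mathbb C .$$
Multiplying $\mathbb U$ by such a matrix on either side leaves $t^\alpha[\mathbb U]$ unchanged. The group also fixes $F^1$ and $F^2$.

Let $\mathsf J\in\mathsf H$ have $\mathbf a=-\mathbf x$, $\mathbf b=\mathbf y$ and $e=0$, where
$$\mathbf x=(p_3,p_4)/p_5,\qquad\mathbf y=(p_4,-p_3)/p_6 .$$
We use the same letter for its action on spinors and on vectors. Appendix A.3 verifies that
$$\widetilde{\mathsf J}=\mathsf J^{-1},\qquad\widetilde p=\mathsf Jp',\qquad\widetilde{\mathbb G}=\mathsf J\,\Gamma_p\mathbb G\Gamma_p\,\mathsf J^{-1}. \tag{6.12}$$
Together with (6.10), this gives $\widetilde{\mathbb U}_1=\mathsf J\,\mathbb U_1\mathsf J^{-1}$.

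**General level.** We claim that the same matrix describes every other cut:
$$\widetilde{p^{(2m)}}=\mathsf J\,p^{(2m)},\qquad\widetilde{p'^{(-2m)}}=\mathsf J\,p'^{(-2m)},\qquad m\ge1. \tag{6.13}$$

Assume the first relation below level $m$. Put $v=p^{(2m)}$ and $\mathbb B=\mathbb U_m^{(m-1)}$, with vector action $B$. By (6.5), $\mathbb B=\Gamma_p^{(2m-2)}\cdots\Gamma_p^{(2)}\mathbb U_1$, so $\widetilde{\mathbb B}=\mathsf J\mathbb B\mathsf J^{-1}$.

Let $\epsilon=\mathsf J^{-1}\widetilde v-v$. We must show that $\epsilon=0$.

1. The functions $P_k^{(2m)}$ have no cut on the real axis, so $\epsilon_1=\epsilon_2=0$.

2. By (6.4), $(T^\alpha_{m+1,0})^{(m)}=t^\alpha[\Gamma_v\mathbb B]$ has no cut on the real axis. Hence $t^\alpha[\Gamma_\epsilon\mathbb B]=0$. These two equations read $\epsilon_5\,t^{II}[\mathbb B]=\epsilon_6\,t^I[\mathbb B]=0$. The factors $t^\alpha[\mathbb B]$ are T-functions, so $\epsilon_5=\epsilon_6=0$.

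3. Both $v$ and $v+\epsilon$ have square 2. This gives $v_1\epsilon_4=v_2\epsilon_3$, so $\epsilon=\sigma\,\xi(v)$ for a scalar $\sigma$.

4. By (6.4), $T_{m+2,1}^{(m)}=-\xi^{(2m+2)}\cdot R_vB\,\xi'^{(-2)}$ has no cut on the real axis. Replacing $v$ by $v+\epsilon$ therefore does not change it. This means
$$0=\big(\xi^{(2m+2)}\cdot v\big)\big(\epsilon\cdot B\xi'^{(-2)}\big)=\sigma\,W^{(2m+1)}\,T^{(m-1)}_{m+1,1}.$$
Thus $\sigma=0$.

This closes the induction. The second relation in (6.13) follows by the same four steps, multiplying on the right and using the second form of (6.5).

With $\triangle P_k=P_k-\widetilde P_k$, components 3 and 4 of the first relation in (6.13) are
$$\mu_{12}\,\widetilde{P_k'^{(2m)}}=\widetilde\mu_{12}P_k'^{(2m)}+(\mu_{12}-\widetilde\mu_{12})P_k^{(2m)}+\triangle P_k\Big[\widetilde\mu_{12}\Big(\frac{p_5^{(2m)}}{p_5}+\frac{p_6^{(2m)}}{p_6}\Big)+P_1^{(2m)}\triangle P_2-P_2^{(2m)}\triangle P_1\Big].$$
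After using (6.11), this is the general-level relation conjectured in Appendix A of [1].

**Removing the cuts.** We look for a mirror-periodic function $H(u)\in\mathsf H$ with $\widetilde H=H\mathsf J^{-1}$. In components, this means
$$\widetilde{\mathbf a}-\mathbf a=\mathbf x,\qquad\widetilde{\mathbf b}-\mathbf b=-\mathbf y,\qquad\widetilde e-e=\mathbf b^T\mathbf x .$$
Each right side is odd under the tilde. For the last one, this follows from the second equation and $\mathbf y^T\mathbf x=0$.

Any problem $\widetilde\phi-\phi=j$ with $\widetilde j=-j$ has a solution. Choose a neighbourhood $\mathcal V$ of the long cuts in the cylinder $\mathbb C/i\mathbb Z$, such that $j$ has no poles in $\mathcal V$ off the cuts. On a non-compact Riemann surface $H^1(\mathcal O)=0$ [16]. Hence $j/2=\phi_2-\phi_1$, with $\phi_2$ holomorphic on $\mathcal V$ and $\phi_1$ holomorphic on the whole cut cylinder. Then $\phi=\phi_1$ solves the problem.

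Now define
$$P=Hp\quad(\mathrm{Im}\,u>0),\qquad P=Hp'\quad(\mathrm{Im}\,u<0),\qquad 1+\mu\eta=HgH^{-1}.$$
By (6.13), $P$ has no cuts off the real axis. From (6.12) we get $\widetilde{p'}=\mathsf Jp$, so $\widetilde{Hp'}=Hp$. The two definitions of $P$ therefore match across the long cuts, and only the short cut remains. Across it,
$$\widetilde P=Hp'=(1+\mu\eta)P.$$

The last relation in (6.12) becomes the second equation in (2.2). Mirror periodicity and $(\mu\eta)^2=0$ are inherited from $g$. Since $H\in\mathsf H$ is periodic, the T-functions (6.6) are unchanged. This proves Theorem 4.

## 7 Conclusions

We have shown that the OSp(4|6) Q-system admits only one kind of self-gluing across a square-root cut with at most exponential growth, namely the Pν-system of [1,7]. Every exact solution of the full gluing conditions is thus a solution of that system, for local operators and for continuous spin. For local operators with non-integer anomalous dimension, the form of the gluing matrix and the quantization of the spin follow as well. The relation to the T-system now holds at every level and in both directions.

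Some questions are not settled here. In passing from the T-system to the Pμ-system we control the cuts, but not the poles or the growth of $P_3,\dots,P_6$ and $\mu$. These remain additional requirements, as they are in [1]. Theorem 3 says nothing at integer $\gamma$, and we have not proved that $\mathcal P$ is real for physical states. We also do not address the existence of solutions, or the numerical observation [8] that a subset of the gluing conditions suffices.

Section 3.1 does not depend on the dimension of the vector $P$. It may therefore serve as a starting point for classifying other orthosymplectic curves.

## A Algebraic identities

### A.1 Vector form of the Q-system

For antisymmetric $4\times4$ matrices, $w^\vee=\mathrm{Pf}(w)\,w^{-1}$ extends to a linear involution, with $\hat V^\vee=\check V$. If $\langle\,,\rangle$ is the polarization of the Pfaffian, then
$$v\,w^\vee v=2\langle v,w\rangle v-\mathrm{Pf}(v)\,w,\qquad(AwA^T)^\vee=\det A\;A^{-T}w^\vee A^{-1}.$$
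Put $Y=X^{-T}\kappa$. Using $\det Y=\mathrm{Pf}\,\kappa^{-1}=-1$, we find
$$(YwY^T)^\vee=X\kappa^{-1}w^\vee\kappa^{-1}X^T=-\mathcal QKw .$$
Equation (2.4) then gives $\mathcal Q^+w=\hat P(\mathcal Q^-Kw)^\vee\hat P=R\,\mathcal Q^-Kw$, which is (2.5).

### A.2 Proof of (6.7) and (6.8)

Write $t^\alpha[\mathbb U]=\varepsilon^\alpha\mathbb U(e_4+e_5)$, with $\varepsilon^I=-e_1^T$ and $\varepsilon^{II}=e_8^T$. From the definition of $\Gamma_V$,
$$\varepsilon^I\Gamma_V=(0,0,0,0\,|\,0,V_1,V_2,V_5),\qquad\varepsilon^{II}\Gamma_V=(-V_6,V_2,-V_1,0\,|\,0,0,0,0),$$
$$\Gamma_Ve_5=(0,V_1,V_2,V_5\,|\,0,0,0,0)^T,\qquad\Gamma_Ve_4=(0,0,0,0\,|\,V_6,-V_2,V_1,0)^T .$$

For two spinors $s,s'$ in the same block, define a vector $Z=[s,s']$. In the first block set $\hat Z=s's^T-ss'^T$, and in the second set $\check Z=ss'^T-s's^T$. By A.1, the bracket is equivariant: $[\mathbb Us,\mathbb Us']=U[s,s']$.

For $s,s'$ in the block on which $\varepsilon^\beta$ acts, the formulas above give
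$$(\varepsilon^\alpha\Gamma_Vs)(\varepsilon^\beta s')-(\varepsilon^\alpha\Gamma_Vs')(\varepsilon^\beta s)=\xi(V)\cdot[s,s'] .$$
They also give
$$[e_4,\Gamma_{V'}e_5]=[e_5,\Gamma_{V'}e_4]=-\xi(V').$$
Take $(s,s')=(\mathbb Ue_4,\mathbb U\Gamma_{V'}e_5)$ or $(\mathbb Ue_5,\mathbb U\Gamma_{V'}e_4)$, whichever lies in the required block. This proves (6.7).

For (6.8), first let $\mathbb U=\mathrm{diag}(A,A^{-T})$. Denote minors of $A$ by $A^{\rm columns}_{\rm rows}$. The determinant in (6.8) is
$$A^{24}_{12}A^{34}_{13}-A^{34}_{12}A^{24}_{13}=A_{14}\,A^{234}_{123}=(-A_{14})(A^{-T})_{41}=t^It^{II},$$
by Sylvester's identity.

If $\mathbb U$ is block off-diagonal, multiply it on the left by $\Gamma_V$ with $V=(0,0,0,0,1,1)$. This exchanges $t^I$ and $t^{II}$ and reverses the sign of both $F^k$. Both sides of (6.8) are unchanged, so this case reduces to the previous one.

### A.3 Proof of (6.12)

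By (6.11), $\widetilde\mu_{12}=\mu_{12}\,p_5p_6$. Since $T^\alpha_{1,0}$ has no cut on the real axis,
$$\widetilde p=\Big(P_1',\ P_2',\ -\frac{p_3}{p_5p_6},\ -\frac{p_4}{p_5p_6},\ \frac1{p_6},\ \frac1{p_5}\Big).$$
Hence $\widetilde{\mathbf x}=-\mathbf x$ and $\widetilde{\mathbf y}=-\mathbf y$. Because $\mathbf y^T\mathbf x=0$, this gives $\widetilde{\mathsf J}=\mathsf J^{-1}$.

Next, multiply out $\mathsf J\,\hat p'\mathsf J^T$ using $p_4P_1'-p_3P_2'=1-p_5p_6$. Its entries $12,13,14,23,24,34$ are
$$-P_1',\quad-P_2',\quad-\frac1{p_6},\quad-\frac1{p_5},\quad\frac{p_3}{p_5p_6},\quad\frac{p_4}{p_5p_6}.$$
These are the entries of $\widehat{\widetilde p}$, so $\widetilde p=\mathsf Jp'$.

Finally, the first block of $\Gamma_p\mathbb G\Gamma_p$ is
$$1+\mu_{12}\,(p_5,p_3,p_4,0)^T(0,p_4,-p_3,p_6).$$
The matrix $\mathsf J$ maps the column vector to $p_5e_1$. The row vector, multiplied on the right by $\mathsf J^{-1}$, becomes $p_6e_4^T$. Conjugation by $\mathsf J$ therefore gives $1+\widetilde\mu_{12}\,e_1e_4^T=\widetilde G$.
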